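# A Short Equilibrium Analysis of the Adversarial Classification Game

Claude

*Autonomous unpublished manuscript*

**Abstract.** A classifier that detects attacks faces an opponent who adapts to it. Dritsoula, Loiseau and Musacchio modeled this situation as a nonzero-sum game. They showed that thresholds on the attacker's reward suffice for the defender, that every Nash equilibrium of the threshold game takes one of four forms, and that a simple algorithm finds all equilibria. Their proof studies the extreme points of a linear program and the degeneracies of its dual.

We prove these results from the definition of equilibrium alone. One deviation shows that the defender draws her threshold uniformly from an interval of fixed length. Comparing neighboring thresholds then determines the attacker's strategy, and requiring his probabilities to sum to one locates the interval. The argument gives the whole equilibrium set in closed form. It also identifies two boundary cases in which the original statement needs a correction.

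## I. Introduction

In attack detection, the malicious data are chosen by someone who wants to escape the detector [2]. The attacker weighs the value of an attack against the risk of being caught, and the defender weighs detections against false alarms. Dritsoula, Loiseau and Musacchio [1] captured both tradeoffs in a finite game and described its Nash equilibria (NE). The defender randomizes over thresholds on the attacker's reward, and the attacker imitates normal traffic on the most rewarding attacks.

This answer is much simpler than its derivation. The analysis in [1] has nine lemmas. It passes to a linear program, classifies the optimal extreme points, and recovers the attacker's strategies from the dual in seven cases of degeneracy and multiplicity.

In this paper, we reprove both theorems of [1]: the reduction to thresholds (Theorem 1) and the main result, which gives the forms of all NE and an algorithm for them (Theorem 2). The proof has three steps.

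1. Suppose the attacker earns $u$ at equilibrium, and let $c_{\mathrm d}$ be his cost of detection. A threshold drawn uniformly from $[u,u+c_{\mathrm d}]$ catches him equally often and raises no more false alarms. This one deviation proves Theorem 1 and determines the defender's strategy.
2. Two neighboring thresholds differ on a single reward. Comparing them gives one inequality for the attacker's probability of that reward. The four forms are read off from these inequalities.
3. The attacker's probabilities sum to one, which determines the possible values of $u$.

We use no linear programming, minimax theorem or existence theorem, and no result of [1].

### A. Related Work

*a) Adversarial classification.* The model and both theorems are from [1], which extends an earlier study of a scalar game [3]. The uniform randomization of the defender over equally spaced thresholds is already observed in [3]. The equality case of the inequalities in Step 2 is Lemma 5 of [1].

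The closest later work, and the simplest treatment we know, is by Roussillon and Loiseau [4]. In a more general Bayesian game, they introduce the least detection probability that holds the attacker to a given payoff, and they realize it by a uniformly random threshold. For a single type of attacker this is the strategy of Step 1, so that construction is theirs. They use it by passing to a min-max problem and maximizing a piecewise linear function of the payoff, and they compute the attacker's strategy by a further linear program. Their main results concern the defender's optimal strategies rather than the four forms or the algorithm of [1]. Petrova et al. [5] use the analogous formula under a false-positive constraint and locate the payoff by bisection.

We use the construction instead as a deviation from an arbitrary equilibrium. This removes both optimization problems, and Steps 2 and 3 then give all equilibrium strategies of both players, including the degenerate ones.

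*b) Security games and hypothesis testing.* Covering each target just enough to reduce its value to a common level is a standard idea in security games [6]. So is the interchangeability of equilibria [7], which we need only in the Appendix and prove there. The term-by-term maximization in Lemma 1 is the classical argument for likelihood ratio tests [8].

Section II defines the game. Section III proves Theorem 1 and Section IV proves Theorem 2, with the check of the algorithm placed in the Appendix. Section V gives examples and Section VI concludes.

**Notational Conventions:** We write $x^+=\max(x,0)$, and $\mathbf 1_E$ for the indicator of a condition $E$. Empty sums are zero. Results of [1] are numbered as in its arXiv version.

## II. The Classification Game

An agent is an attacker with probability $p$ and a normal user otherwise. The agent produces a vector $v$ in a finite set $\mathcal V$. A normal user draws $v$ from a distribution $P_{\mathrm N}$, while an attacker chooses $v$ and collects a reward $R(v)\ge0$. The defender chooses a classifier $c:\mathcal V\to\{0,1\}$, where $1$ means an alarm.

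Let $r_1<\dots<r_n$ be the values of $R$, and put $r_0=-\infty$ and $r_{n+1}=+\infty$. The *threshold classifiers* are $c_j(v)=\mathbf 1_{R(v)\ge r_j}$ for $1\le j\le n+1$. They form a set $\mathcal C^T$.

**Definition 1 (Classification game).** In the game $\mathcal G$, the attacker chooses $v\in\mathcal V$ and the defender chooses $c$ in a set of classifiers $\mathcal C\supseteq\mathcal C^T$. The payoffs are

$$
U^{\mathrm A}(v,c)=R(v)-c_{\mathrm d}\,c(v),\qquad
U^{\mathrm D}(v,c)=-U^{\mathrm A}(v,c)-\frac{1-p}{p}\,c_{\mathrm{fa}}\sum_{v'}P_{\mathrm N}(v')\,c(v'),
$$

where $c_{\mathrm d}$ is the cost of detection and $c_{\mathrm{fa}}$ is the cost of a false alarm. The game $\mathcal G^T$ is the case $\mathcal C=\mathcal C^T$.

Mixed strategies are probability vectors $\alpha$ on $\mathcal V$ and $\beta$ on $\mathcal C$. They form an NE if each is a best response to the other. Define

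$$
\pi_v=\sum_c\beta_c\,c(v),\qquad
w_v=\frac{1-p}{p}\,\frac{c_{\mathrm{fa}}}{c_{\mathrm d}}\,P_{\mathrm N}(v),\qquad
L=r_n-c_{\mathrm d}.
$$

Thus $\pi_v$ is the probability that $v$ is detected, and $L$ is a payoff that the attacker can guarantee. The expected payoffs are

$$
U^{\mathrm A}(\alpha,\beta)=\sum_v\alpha_v\bigl(R(v)-c_{\mathrm d}\pi_v\bigr),\tag{1}
$$

$$
U^{\mathrm D}(\alpha,\beta)=-U^{\mathrm A}(\alpha,\beta)-c_{\mathrm d}\sum_v w_v\pi_v
=-\sum_v\alpha_vR(v)+c_{\mathrm d}\sum_v(\alpha_v-w_v)\pi_v.\tag{2}
$$

**Definition 2 (Reduced game).** The game $\mathcal G^{R,T}$ is the instance of $\mathcal G^T$ in which the vectors are the rewards $r_1,\dots,r_n$ themselves. A normal user draws $r_i$ with probability $P^R_{\mathrm N}(r_i)=P_{\mathrm N}(R=r_i)$. In this game we write $\alpha_i,\pi_i,w_i$ for the entries at $r_i$, and $\beta_j$ for the weight of $c_j$.

### A. Model assumptions

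We take $0<p<1$ and $c_{\mathrm d},c_{\mathrm{fa}}>0$. The analysis in [1] needs the same, since it divides by $p$ and $c_{\mathrm d}$ and requires false alarms to be costly. Section III allows $P_{\mathrm N}$ to vanish and rewards to coincide. Section IV assumes, as in [1], that $P^R_{\mathrm N}(r_i)>0$ for every $i$.

## III. Justification of Threshold Strategies

For $u\in[L,r_n]$, let $\beta^u$ be the following strategy: draw $t$ uniformly from the *window* $[u,u+c_{\mathrm d}]$ and raise an alarm when $R(v)\ge t$. This is a mixture of threshold classifiers. No reward exceeds $u+c_{\mathrm d}$, so its detection probabilities $\pi^u_v$ satisfy

$$
c_{\mathrm d}\,\pi^u_v=(R(v)-u)^+,\qquad R(v)-c_{\mathrm d}\,\pi^u_v=\min(R(v),u).\tag{3}
$$

**Theorem 1.** *Let $(\alpha,\beta)$ be an NE of $\mathcal G$ in which the attacker earns $u$. Then $u\in[L,r_n]$, and $(\alpha,\beta^u)$ is an NE of $\mathcal G^T$ with the same two payoffs. Moreover, $\pi_v=\pi^u_v$ whenever $P_{\mathrm N}(v)>0$.*

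*Proof.* Since $\alpha$ is a best response, $u=\max_v(R(v)-c_{\mathrm d}\pi_v)$, and every $v$ with $\alpha_v>0$ attains the maximum. In particular $u\in[L,r_n]$. As $\pi_v\ge0$, (3) gives

$$
\pi_v\ge\pi^u_v\quad\text{for all }v,\qquad\text{with equality if }\alpha_v>0.
$$

Hence $U^{\mathrm A}(\alpha,\beta^u)=u$, and by (2),

$$
U^{\mathrm D}(\alpha,\beta^u)-U^{\mathrm D}(\alpha,\beta)=c_{\mathrm d}\sum_v w_v(\pi_v-\pi^u_v).
$$

The left side is at most zero because $\beta$ is a best response. Every term on the right is nonnegative, so every term vanishes. Thus $\pi_v=\pi^u_v$ whenever $w_v>0$, and $\beta^u$ is also a best response, with the same payoff. Finally, $\alpha$ is a best response to $\beta^u$, since by (3) no vector earns more than $u$. ∎

## IV. Nash Equilibrium Analysis

We now work in $\mathcal G^{R,T}$, where every $w_i$ is positive. Put $\Delta_i=(r_i-r_{i-1})/c_{\mathrm d}$, so that $\Delta_1=+\infty$.

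**Theorem 2.** *Algorithm 1 below returns exactly the set of NE of $\mathcal G^{R,T}$. For every NE $(\alpha,\beta)$ there is $k\in\{1,\dots,n\}$ such that*

$$
\alpha_i=\beta_i=0\ \ (i<k),\qquad \beta_i=\Delta_i\ \ (k<i\le n),\qquad \alpha_i=w_i\ \ (k<i<n),
$$

*and one of the following holds:*

- *(i) $\beta_k\in(0,\Delta_k)$, $\beta_{n+1}=0$, $\alpha_n>0$ and, if $k<n$, $\alpha_k=w_k$;*
- *(ii) $\beta_k=0$, $\beta_{n+1}>0$, $\alpha_k\in(0,w_k)$ and, if $k<n$, $\alpha_n=w_n$;*
- *(iii) $\beta_k=\beta_{n+1}=0$ and $0\le\alpha_k\le\min\bigl(w_k,\,1-\sum_{i=k+1}^{n-1}\alpha_i\bigr)$;*
- *(iv) $\beta_k\in[0,\Delta_k]$, $\alpha_k=w_k$ and $\alpha_n=w_n$.*

**Algorithm 1** (Algorithms 1–3 of [1], combined).

1. For each $s\le n$ with $r_s\ge L$, form two candidates for $\beta$. Both have $\beta_j=\Delta_j$ for $s<j\le n$. The remaining mass $(r_s-L)/c_{\mathrm d}$ goes to $\beta_s$ (type I) or to $\beta_{n+1}$ (type II). Label each candidate by the least $s$ that produces it.
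2. Keep the candidates that maximize $g(\beta)=\min_\alpha U^{\mathrm D}(\alpha,\beta)$. Let $B$ be their convex hull and $k$ their largest label.
3. Let $A$ be the set of vectors $\alpha$ of total mass one with $\alpha_i=0$ for $i<k$ and $\alpha_i=w_i$ for $k<i<n$. If $k<n$, impose also the first of these rules that applies:
   - $\alpha_k=w_k$, if $\beta_k>0$ for some $\beta\in B$;
   - $\alpha_n=w_n$, if $\beta_{n+1}>0$ for some $\beta\in B$;
   - $0\le\alpha_k\le\min\bigl(w_k,\,1-\sum_{i=k+1}^{n}w_i\bigr)$, otherwise.
4. Return $A\times B$.

This is Theorem 2 of [1] with two corrections, both shown to be necessary in Section V.

- The words "if $k<n$" in (i) and (ii) are absent from [1]. They matter only when the attacker plays $r_n$ with probability one.
- In the last rule of Step 3, the sum in [1] stops at $n-1$. That larger interval still yields every NE, but it can also yield pairs that are not NE.

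In Step 1 we also discard candidates with negative mass, count repeated candidates once, and ignore a stray indicator in [1] that would remove the remaining mass from type II.

### A. Equilibrium conditions

**Lemma 1.** *A pair of mixed strategies $(\alpha,\beta)$ is an NE if and only if, for some $u\in[L,r_n]$, we have $\beta=\beta^u$ and*

$$
\text{(a) }\ \alpha_i=0\ \text{ if } r_i<u,\qquad
\text{(b) }\ \alpha_i\ge w_i\ \text{ if } r_i>u,\qquad
\text{(c) }\ \alpha_i\le w_i\ \text{ if } r_i<u+c_{\mathrm d}.
$$

*Proof.* Let $(\alpha,\beta)$ be an NE in which the attacker earns $u$. Theorem 1 gives $\pi=\pi^u$. Since $\pi_i=\beta_1+\dots+\beta_i$, it follows that $\beta=\beta^u$. By (3), $\alpha$ is a best response to $\beta^u$ exactly when (a) holds. By (2),

$$
U^{\mathrm D}(\alpha,c_i)-U^{\mathrm D}(\alpha,c_{i+1})=c_{\mathrm d}(\alpha_i-w_i).
$$

If $r_i>u$, the window contains the thresholds just below $r_i$. Then $c_i$ is played, so it is at least as good as $c_{i+1}$, which gives (b). If $u\le r_i<u+c_{\mathrm d}$, the window contains the thresholds just above $r_i$. Then $c_{i+1}$ is played, which gives (c). For $r_i<u$, (c) follows from (a).

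Conversely, (a) makes $\alpha$ a best response to $\beta^u$. Conditions (b) and (c) say that $\alpha_i-w_i\ge0$ where $\pi_i^u>0$, and $\alpha_i-w_i\le0$ where $\pi^u_i<1$. So $\pi^u_i$ maximizes each term $(\alpha_i-w_i)\pi_i$ of (2) over $\pi_i\in[0,1]$, and $\beta^u$ is a best response to $\alpha$. ∎

### B. Form of the players' strategies

The strategy $\beta^u$ plays $c_j$ when $t\in(r_{j-1},r_j]$. Hence, for $u\in[L,r_n]$ with $r_{k-1}\le u\le r_k$,

$$
\beta^u=\Bigl(0,\dots,0,\ \frac{r_k-u}{c_{\mathrm d}},\ \Delta_{k+1},\dots,\Delta_n,\ \frac{u-L}{c_{\mathrm d}}\Bigr).\tag{4}
$$

*Proof of the four forms in Theorem 2.* Let $(\alpha,\beta^u)$ be an NE and choose $k$ with $r_{k-1}<u\le r_k$. Then (4) gives the stated entries of $\beta$, with $\beta_k\in[0,\Delta_k)$. Conditions (a)–(c) give $\alpha_i=0$ for $i<k$ and $\alpha_i=w_i$ for $k<i<n$. At the indices $k$ and $n$ they read

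$$
\beta_k>0\ \Rightarrow\ \alpha_k\ge w_k,\qquad
\beta_{n+1}>0\ \Rightarrow\ \alpha_n\le w_n,\qquad
k<n\ \Rightarrow\ \alpha_k\le w_k\text{ and }\alpha_n\ge w_n.\tag{5}
$$

The form now depends on which of $\beta_k$ and $\beta_{n+1}$ are positive.

- If only $\beta_k$ is positive, (5) gives (i).
- If both are positive, (5) gives (iv).
- If neither is, then $k<n$ because $\beta\ne0$, and (5) gives (iii).
- If only $\beta_{n+1}$ is positive, (5) gives $\alpha_k\le w_k$, and $\alpha_n=w_n$ when $k<n$. This is (ii) if $0<\alpha_k<w_k$, and (iv) if $\alpha_k=w_k$. If $\alpha_k=0$, then $k<n$ and (iv) holds with $k+1$ in place of $k$. ∎

### C. Computing all equilibria

It remains to locate the window. Let $a$ be the number of indices $i$ with $w_i+\dots+w_n>1$, and let $b$ be the number with $w_i+\dots+w_n\ge1$. These sums decrease strictly in $i$, so $b$ is $a$ or $a+1$.

**Lemma 2.** *For $u\in[L,r_n]$, some probability vector satisfies (a)–(c) if and only if $u$ lies in*

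$$
I=\bigl[\max(L,r_a),\ \max(L,r_b)\bigr].
$$

*In particular, an NE exists. The interior of $I$ contains no reward.*

*Proof.* Nonnegativity and (a)–(c) confine each $\alpha_i$ to a nonempty interval. Total mass one is therefore attainable exactly when the lower ends sum to at most $1$ and the upper ends to at least $1$.

The lower ends sum to $\sum_{r_i>u}w_i$, which is at most $1$ exactly when $u\ge r_a$. If $u=L$, then $\alpha_n$ has no upper bound. Otherwise the upper ends sum to $\sum_{r_i\ge u}w_i$, which is at least $1$ exactly when $u\le r_b$. This gives $I$, and the last two claims follow from $a\le b\le a+1$. ∎

Lemmas 1 and 2 list all NE explicitly: take $u\in I$, the strategy $\beta^u$, and any probability vector satisfying (a)–(c). One pass over the sorted rewards finds $I$, so no search is needed. The Appendix checks that the search in Algorithm 1 returns this same set, which completes the proof of Theorem 2.

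## V. Numerical Results

### A. Single-feature classification

In the first experiment of [1], the rewards are $0,1,\dots,100$, and $p=0.2$, $c_{\mathrm d}=120$, $c_{\mathrm{fa}}=140$. A normal user's reward $X$ is binomial with parameters $100$ and $0.2$. The weight of reward $x$ is thus $\frac{14}{3}\Pr(X=x)$. Since

$$
\Pr(X\ge23)\approx0.26>\tfrac3{14}>0.19\approx\Pr(X\ge24),
$$

Lemma 2 gives $I=\{23\}$. The defender draws her threshold uniformly from $[23,143]$. The attacker plays each $x\ge24$ with probability $\frac{14}{3}\Pr(X=x)$ and puts the remaining mass on $23$. This is form (ii).

### B. The two boundary cases

Take $n=2$, $p=\frac12$ and $c_{\mathrm d}=1$.

*The condition $k<n$.* Let the rewards be $(1,3)$, with $P^R_{\mathrm N}=(\frac12,\frac12)$. For $c_{\mathrm{fa}}=1$ we have $w=(\frac12,\frac12)$, and the unique NE is $\alpha=(0,1)$, $\beta=(0,1,0)$. For $c_{\mathrm{fa}}=4$ we have $w=(2,2)$, and the unique NE is $\alpha=(0,1)$, $\beta=(0,0,1)$.

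In both games $k=1$ is impossible, since it would require $\beta_2=\Delta_2=2$. For $k=2$, form (iii) fails because $\beta\neq0$. Without the words "if $k<n$", each of the other forms would require $\alpha_2=w_2$, which is false.

*The endpoint in Step 3.* Let the rewards be $(1,2)$, with $P^R_{\mathrm N}=(\frac25,\frac35)$ and $c_{\mathrm{fa}}=\frac54$, so that $w=(\frac12,\frac34)$. Then $I=\{1\}$ and $\beta=(0,1,0)$, and Lemma 1 gives $\alpha_1\in[0,\frac14]$. The endpoint in [1] allows $\alpha_1=\frac12$. Against $\alpha=(\frac12,\frac12)$, however, the defender gains $\frac14$ by switching from $c_2$ to $c_3$.

## VI. Concluding Remarks

The equilibria of the reduced game are governed by one number, the attacker's payoff $u$. The defender's threshold is uniform on $[u,u+c_{\mathrm d}]$, and strictly inside this window the attacker plays the scaled distribution $w$ of normal traffic. The four forms of [1] record whether the left end of the window falls on a reward and whether the right end falls on the largest one.

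With several types of attacker, as in [4], one number no longer suffices, and the tail sums of Lemma 2 do not locate the equilibrium. Our argument does not address that setting.

## Appendix

*Proof that Algorithm 1 returns exactly the set of NE.*

**The maximizers of $g$.** Let $(\alpha^*,\beta^*)$ be any NE; one exists by Lemma 2. By (2), the attacker's best responses to $\beta$ are the minimizers of $U^{\mathrm D}(\cdot,\beta)$. So for every $\beta$,

$$
g(\beta)\le U^{\mathrm D}(\alpha^*,\beta)\le U^{\mathrm D}(\alpha^*,\beta^*)=g(\beta^*),
$$

with equality throughout exactly when $(\alpha^*,\beta)$ is an NE. Hence the NE form a product $A^*\times B^*$, where $B^*$ is the set of maximizers of $g$. By Lemmas 1 and 2, $B^*=\{\beta^u:u\in I\}$. Since the last entry of $\beta^u$ determines $u$, the set $A^*$ consists of the probability vectors satisfying (a)–(c) at any one $u\in I$.

**Steps 1 and 2 give $B=B^*$.** By (4), the type II candidate for $s$ is $\beta^{r_s}$, and the type I candidate for the least admissible $s$ is $\beta^L$. Every type I candidate has last entry zero, so it can lie in $B^*$ only if it equals $\beta^L$. The points of $I$ that equal $L$ or a reward are exactly its endpoints. Step 2 therefore keeps exactly the $\beta^u$ with $u$ an endpoint of $I$.

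The label of such a $\beta^u$ is the least $s$ with $r_s\ge u$. Thus $k$ is the least index with $r_k\ge\max I$. No reward is interior to $I$, so $I\subseteq[r_{k-1},r_k]$. By (4), $\beta^u$ is affine in $u$ on $I$, and hence $B=B^*$.

(In [1], Step 2 is written out as five branches. They correspond to $L\in I$ with zero, one or two rewards in $I$, and to $L\notin I$ with one or two. Each branch produces this $B$ and $k$.)

**Step 3 gives $A=A^*$.** Let $u$ be the midpoint of $I$, so that $r_{k-1}<u\le r_k$. The entries of (4) are affine and nonnegative on $I$, so an entry is positive somewhere on $B$ exactly when it is positive at $\beta^u$. As in Section IV-B, conditions (a)–(c) at $u$ consist of the prescribed entries of $\alpha$ together with (5).

If $k=n$, or if one of the first two rules applies, these conditions force the single vector given by Step 3. That vector is a solution because $A^*$ is nonempty. In the remaining case the constraints left are $0\le\alpha_k\le w_k$ and $\alpha_n\ge w_n$. With total mass one, they are the third rule. ∎
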